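\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{recollection}[theorem]{Recollection}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\pc}[1]{#1^{\wedge}_{p}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Tel}{\operatorname{Tel}}
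\newcommand{\colim}{\operatorname{colim}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\hlim}[1]{\operatorname{lim}^{#1}}

\title[Finite approximations of $p$-compact groups]{Finite approximations of $p$-compact groups and a question of Broto}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classifying space of a $p$-compact group is, up to $p$-completion, a telescope of classifying spaces of saturated fusion systems. Broto asked whether every map into it from the classifying space of a finite group factors through a finite stage. We show that the answer is negative at every prime, and for every telescope when the target is a unitary group of large rank. The reason is that the classifying space of a finite group can carry uncountably many complex vector bundles of a fixed rank. For telescopes of bounded rank we prove that the only obstructions are rational, so that the answer is positive for $p$-groups. Without this bound it fails even for the group of order $p$.
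\end{abstract}

\maketitle

\section*{Introduction}

In the 1970s, D. Quillen \cite{Qu} showed that, at a prime $p$, the space $BU(n)$ can be recovered from the finite general linear groups in characteristic different from $p$. E. Friedlander and G. Mislin \cite{FM} obtained approximations of this kind for all compact connected Lie groups. For the $p$-compact groups of W. Dwyer and C. Wilkerson \cite{DW}, the role of finite groups is played by saturated fusion systems, also called $p$-local finite groups. C. Broto and J. M{\o}ller \cite{BM} proved that the classifying space of a simply connected $p$-compact group is the $p$-completed telescope of a sequence
\[
B\F_0\longrightarrow B\F_1\longrightarrow B\F_2\longrightarrow\cdots
\]
of classifying spaces of saturated fusion systems over finite $p$-groups. A. Gonz\'alez \cite{Go} later proved the same for all $p$-local compact groups. We call any such sequence a \emph{finite approximation}.\medskip

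A finite approximation determines the homotopy type of a space $Z$, and one would like to use it to describe the maps into $Z$ as well. In the problem session of the 2004 Hanoi conference, Broto asked the following \cite[Question 1.2]{Problems}.\medskip

\noindent{\bf Question.}
{\it Let $\{B\F_m\}$ be a finite approximation of the classifying space $Z$ of a $p$-compact group, and let $G$ be a finite group, or a $p$-local finite group. Does every map $\pc{BG}\to Z$ factor up to homotopy through some $B\F_m$?}\medskip

We say that a map \emph{lifts} when it has such a factorization. For a finite $p$-group and Quillen's approximation, the answer is positive because all maps come from representations \cite{DZ}. To our knowledge the general case has remained open. Our main theorem answers it in the negative, whichever approximation is chosen. Set $n_p=(p-1)^2(p^2-1)^2$, so that $n_2=9$. We call an approximation \emph{bounded} if the Sylow subgroups of the $\F_m$ have bounded rank, as they do in Quillen's example.\medskip

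\noindent{\bf Theorem \ref{t:main}.}
{\it Let $G=GL_3(\Fp)\times GL_3(\Fp)$, let $n\ge n_p$, and let $Z=\pc{BU(n)}$. There is a representation $\sigma\colon G\to U(n)$ for which the set $\Phi\subset[\pc{BG},Z]$ of classes that agree with $B\sigma$ on a Sylow $p$-subgroup has the following properties.
\begin{enumerate}[(a)]
\item $\Phi$ is in bijection with the $p$-adic integers $\Z_p$.
\item For every finite approximation of $Z$, all but countably many elements of $\Phi$ fail to lift.
\item With at most one exception, the elements of $\Phi$ do not lift to any bounded approximation of $Z$.
\end{enumerate}}\medskip

This has consequences for the other classical groups, and for vector bundles.\medskip

\noindent{\bf Corollary \ref{c:classical}.}
{\it Let $G$ and $n$ be as above.
\begin{enumerate}[(a)]
\item Let $K$ be one of $U(n)$, $SU(n)$, $Sp(n)$, $SO(2n)$, $SO(2n+1)$. Then Broto's question has a negative answer for every finite approximation of $\pc{BK}$.
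\item There are uncountably many isomorphism classes of complex vector bundles of rank $n$ over $BG$.
\end{enumerate}}\medskip

The closest earlier work is that of S. Jackowski, J. McClure and B. Oliver \cite{JMO92,JMO95}, whose method of higher limits we follow. They found non-homotopic maps out of $B(SO(3)\times SO(3))$ that agree on a maximal torus, and the device of passing to a product of two groups to obtain a second derived limit is theirs. Jackowski and Oliver \cite{JO} showed that the Grothendieck group of vector bundles over $BG$ is finitely generated when $G$ is finite; see \cite{CCM} for fusion systems. So Corollary \ref{c:classical}(b) is an unstable phenomenon. We know of no earlier example of a finite group with infinitely many bundles of a fixed rank.

The new feature of our example is that the relevant higher limit is not a torsion group. For bounded approximations, nothing else can prevent a map from lifting.\medskip

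\noindent{\bf Theorem \ref{t:rational}.}
{\it Fix a bounded approximation of $Z$. Let $\E$ be a saturated fusion system and let $g\colon B\E\to Z$ be a map. For $j\ge2$, consider the functor $\Pi_j(P)=\pi_j(\map(BP,Z),g|_{BP})\otimes\Q$ on the centric orbit category of $\E$. If $\hlim{j}\Pi_j=0$ for all $j\ge 2$, then $g$ lifts.}\medskip

It follows that the answer is positive for bounded approximations when $G$ is a $p$-group, or when its Sylow $p$-subgroups are abelian or of order at most $p^3$ (Corollary \ref{c:positive}). The last case includes each of the two factors of the group in Theorem \ref{t:main}. The bound on the ranks cannot be dropped, as we see by using the kernel of a map out of a classifying space \cite{No,CCG}.\medskip

\noindent{\bf Corollary \ref{c:unbounded}.}
{\it Let $K$ be a compact connected Lie group and let $G$ be a finite group. There is a finite approximation of $\pc{BK}$, given by an ascending chain of finite groups, to which no essential map $\pc{BG}\to\pc{BK}$ lifts.}\medskip

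{\bf Outline of this paper.} Section \ref{s:prelim} collects what we need about fusion systems and homotopy limits. In Section \ref{s:bounded} we compare mapping spaces along a bounded approximation, and in Section \ref{s:rational} we deduce the positive results. The main theorem is proved in Section \ref{s:main}; its parts (a) and (b) use only Section \ref{s:prelim} and Definition \ref{d:approx}. Section \ref{s:unbounded} contains the examples of unbounded rank.

\section{Fusion systems and homotopy limits}\label{s:prelim}

In this section we fix notation, quote the known results that we use, and show that there are only finitely many homotopy classes of maps between the classifying spaces of two fusion systems. Throughout, $H^*$ denotes mod $p$ cohomology, mapping spaces are unpointed, and $\Tel$ is the homotopy colimit of a sequence. We write $\U$ for the category of unstable modules over the Steenrod algebra and $T\colon\U\to\U$ for Lannes' functor associated to $\Z/p$. It is exact and commutes with colimits \cite{La}.

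\begin{recollection}\label{r:completion}
Let $\pc{X}$ be the Bousfield--Kan completion of $X$ \cite{BK}. We say that a map $X\to Z$ is \emph{a $p$-completion} if it is a mod $p$ homology equivalence and $Z$ is $p$-complete. In that case $Z\simeq\pc{X}$ under $X$. If $Z$ is $p$-complete, then $\map(-,Z)$ sends mod $p$ equivalences to equivalences. Completion commutes with disjoint unions. It preserves a fibration $F\to E\to B\pi$ when $F$ is connected and $\pi$ is a finite $p$-group \cite[II.5.1]{BK}; in particular, $E$ is $p$-complete if $F$ is.
\end{recollection}

A saturated fusion system $(S,\F)$ is always over a finite $p$-group $S$. It has a classifying space $B\F$ and a map $\Theta\colon BS\to B\F$ \cite{BLO03,Ch}. For the fusion system of a finite group $G$, this space is $\pc{BG}$.

\begin{prop}\label{p:facts}
Let $(S,\F)$ be a saturated fusion system and let $P$ be a finite $p$-group.
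\begin{enumerate}[(a)]
\item $B\F$ is $p$-complete, its homotopy groups are finite $p$-groups, and $\pi_1B\F$ is a quotient of $S$. Its universal cover is the classifying space of a saturated fusion system over a subgroup of $S$.
\item Every map $BP\to B\F$ is homotopic to $\Theta\circ B\varphi$ for some $\varphi\in\Hom(P,S)$. Every component of $\map(BP,B\F)$ is the classifying space of a saturated fusion system over a subgroup of $S$.
\item $\Theta^*\colon H^*(B\F)\to H^*(BS)$ is a split monomorphism in $\U$.
\item The natural map $TH^*(B\F)\to H^*(\map(B\Z/p,B\F))$ is an isomorphism.
\item There is a functor $\tilde B$ from the centric orbit category $\Or(\F^c)$ to spaces, with $\tilde BQ\simeq BQ$ for each object $Q$, and a $p$-completion $\hocolim\tilde B\to B\F$. The category $\Or(\F^c)$ is finite, and there is an integer $d$ such that $\hlim{i}M=0$ for all $i>d$ and all contravariant functors $M$ from $\Or(\F^c)$ to $\Z_{(p)}$-modules.
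\end{enumerate}
\end{prop}

\begin{proof}
For (a), see \cite[Proposition 1.12]{BLO03}, \cite[Lemma 7.6]{CL} and \cite[Theorem 4.4]{BCGLO}. The remaining references are to \cite{BLO03}. Part (b) is contained in Theorems 4.4 and 6.3. Part (c) follows from Proposition 5.5 and Theorem 5.8; the retraction constructed there is made of restrictions and transfers, so it commutes with Steenrod operations. Part (d) follows from Lemma 5.7 and Theorems 5.8 and 6.3. Part (e) is Proposition 2.2 together with Corollary 3.4.
\end{proof}

\begin{defi}
A finite $p$-group has \emph{rank at most $r$} if each of its subgroups can be generated by $r$ elements. A space has \emph{rank at most $r$} if it is equivalent to the classifying space of a saturated fusion system over such a group.
\end{defi}

\begin{lemma}\label{l:extension}
Let $X\to W\to B\Z/p$ be a fibration. If $X$ has rank at most $r$, then $W$ has rank at most $r+1$.
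\end{lemma}

\begin{proof}
Write $X=B\F$, with $\F$ over a group $S$ of rank at most $r$. The space $W$ is $p$-complete, and $X$ is equivalent to a finite regular cover of it. By \cite[Theorem A]{BLO14}, $W$ is therefore the classifying space of a $p$-local compact group, over some discrete $p$-toral group $R$. Let $R'$ be the kernel of $R\to\pi_1W\to\Z/p$, and let $A\le R'$ be a finite subgroup. The map $BA\to W$ factors through $X$, and so through a homomorphism $A\to S$. This homomorphism is injective, since $B\langle x\rangle\to W$ is essential for every $1\ne x\in R$ \cite[Theorem 6.3]{BLO07}. As $R'$ is locally finite, it is finite and embeds in $S$. Hence $R$ is finite of rank at most $r+1$.
\end{proof}

\begin{recollection}\label{r:obstruction}
We use the obstruction theory for homotopy limits of \cite{BK,DK,Wo}. Let $D$ be a contravariant functor from a small category $\Or$ to spaces, and let $D[k]$ be its objectwise $k$-th Postnikov section. Then $\holim D$ is the homotopy limit of the tower $\{\holim D[k]\}_k$.

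For $k\ge2$, a point $x\in\holim D[k-1]$ determines a functor $\pi_kD$ on $\Or$ and an obstruction in $\hlim{k+1}\pi_kD$. If the obstruction vanishes, then the homotopy fiber of $\holim D[k]\to\holim D[k-1]$ over $x$ is non-empty, and its $j$-th homotopy group is $\hlim{k-j}\pi_kD$. The same holds for $k=1$ if the values of $D$ are connected with abelian fundamental groups.

If the values of $D$ are simply connected, then $\pi_0\holim D[2]$ is empty or is a torsor under $\hlim{2}\pi_2D$. Two points $x,y\in\holim D$ thus have a \emph{difference class} $\delta(x,y)\in\hlim{2}\pi_2D$, which is natural in $D$ and in $\Or$.
\end{recollection}

We say that $\Or$ has \emph{dimension at most $d$} if $\hlim{i}$ vanishes for $i>d$ on all contravariant functors to $\Z_{(p)}$-modules. We say that $D$ is \emph{$p$-local} if the homotopy groups of its values in degrees at least $2$ are $\Z_{(p)}$-modules.

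\begin{lemma}\label{l:holim}
Let $\Or$ be a finite category of dimension at most $d$, where $d\ge2$, and let $D$ and $D_0\to D_1\to\cdots$ be $p$-local diagrams on $\Or$.
\begin{enumerate}[(a)]
\item The map $\pi_0\holim D\to\pi_0\holim D[d]$ is a bijection.
\item If the values of $D$ have finitely many components and finite homotopy groups, then $\pi_0\holim D$ is finite.
\item The map $\colim_m\pi_0\holim D_m\to\pi_0\holim\Tel D_m$ is a bijection.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k>d$, the homotopy fibers of $\holim D[k]\to\holim D[k-1]$ are non-empty and connected. These maps are then bijective on $\pi_0$ and surjective on $\pi_1$, and (a) follows from the Milnor sequence.

Since $D[d]$ is truncated, its homotopy limit agrees with a finite stage of the Tot tower of its cosimplicial replacement. As $\Or$ is finite, this is a finite homotopy limit of values of $D[d]$, and its shape depends only on $\Or$ and $d$. Finite homotopy limits preserve the finiteness condition in (b). They commute with telescopes, and so do Postnikov sections. Hence (b) and (c) follow from (a).
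\end{proof}

\begin{coro}\label{c:finite}
For any saturated fusion systems $\E$ and $\F$, the set $[B\E,B\F]$ is finite.
\end{coro}

\begin{proof}
By Proposition \ref{p:facts}(e), this set is $\pi_0\holim_{\Or(\E^c)}\map(\tilde B(-),B\F)$. Lemma \ref{l:holim}(b) applies by Proposition \ref{p:facts}(a),(b).
\end{proof}

\section{Finite approximations of bounded rank}\label{s:bounded}

In this section we show that, for a finite $p$-group $P$, the functor $\map(BP,-)$ commutes with $p$-completed telescopes of bounded rank. The maps in the telescope are arbitrary. In particular, they need not be injective on Sylow subgroups.

\begin{defi}\label{d:approx}
A \emph{finite approximation} of a space $Z$ is a sequence $X_0\to X_1\to\cdots$ of classifying spaces of saturated fusion systems, together with a $p$-completion $\Tel X_m\to Z$. A map to $Z$ \emph{lifts} if it factors up to homotopy through some $X_m$. A sequence is \emph{bounded} if there is an $r$ such that all its terms have rank at most $r$.
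\end{defi}

\begin{example}
Let $q\equiv1 \pmod p$ be a prime power. The spaces $\pc{BGL_n(\mathbb F_{q^{p^m}})}$ form a bounded approximation of $\pc{BU(n)}$; see \cite{Qu}.
\end{example}

\begin{theorem}\label{t:pgroups}
Let $\{X_m\}$ be a bounded approximation of $Z$ and let $P$ be a finite $p$-group. Then
\[
\Tel\map(BP,X_m)\longrightarrow\map(BP,Z)
\]
is a $p$-completion. In particular, $\colim_m[BP,X_m]\to[BP,Z]$ is a bijection.
\end{theorem}

The proof occupies the remainder of the section. We begin with sequences of $p$-groups.

\begin{lemma}\label{l:sylow}
Let $S_0\to S_1\to\cdots$ be homomorphisms of finite $p$-groups of rank at most $r$, with colimit $S_\infty$. Then $S_\infty$ has a normal subgroup $S^\circ\cong(\Z/p^\infty)^t$ of finite index, for some $t\ge 0$. Moreover, $H^*(BS_\infty)\to\{H^*(BS_m)\}_m$ is an isomorphism of pro-objects in $\U$.
\end{lemma}

\begin{proof}
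The group $S_\infty$ is a locally finite $p$-group whose finite subgroups have rank at most $r$. Its abelian subgroups therefore satisfy the minimal condition, and the first claim is \v Cernikov's theorem \cite[Section 1.G]{KW}.

Choose a finite subgroup $Q$ with $QS^\circ=S_\infty$. Let $Q_k=Q\cdot S^\circ[p^k]$, where $S^\circ[p^k]$ is the $p^k$-torsion subgroup and $k$ is large enough that $Q_k\cap S^\circ=S^\circ[p^k]$. Finite groups are finitely presented, so the sequences $\{S_m\}$ and $\{Q_k\}$, which have the same colimit, are isomorphic as ind-groups. It is thus enough to treat $\{Q_k\}$, and we may assume that $t\ge1$.

Write $S^\circ=(\Lambda\otimes\Q)/\Lambda$ with $\Lambda=\Z_p^t$, and put $E=\pc{(BS_\infty)}$. There is a fibration $K(\Lambda,2)\to E\to B(S_\infty/S^\circ)$, and $H^*(E)=H^*(BS_\infty)$. The homotopy fiber $F_k$ of $BQ_k\to E$ is that of $BS^\circ[p^k]\to K(\Lambda,2)$, so $F_k=K(p^{-k}\Lambda,1)$. Its cohomology is an exterior algebra on $t$ classes of degree one, and $F_k\to F_{k+1}$ induces zero on reduced cohomology. The relative Serre spectral sequence
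\[
H^a(E;\tilde H^{b-1}(F_k))\Longrightarrow H^{a+b}(E,BQ_k)
\]
is concentrated in the $t$ rows $2\le b\le t+1$, and the transition maps vanish on its $E_2$-term. So the composite of $t$ consecutive transition maps is zero on $H^*(E,BQ_k)$, in all degrees at once. The kernels and cokernels of $H^*(E)\to H^*(BQ_k)$ are therefore pro-zero.
\end{proof}

\begin{remark}\label{r:sylow}
Let $\{X_m\}$ be a bounded sequence, with Sylow subgroups $S_m$ and telescope $Y$. By Proposition \ref{p:facts}(b), there are homomorphisms $S_m\to S_{m+1}$ that cover the maps $X_m\to X_{m+1}$ up to homotopy. Then $H^*(Y)=\lim H^*(X_m)$ embeds in $\lim H^*(BS_m)=H^*(BS_\infty)$. By Lemma \ref{l:sylow}, the latter embeds in $H^*(BS_m)$ for large $m$. In particular, $H^*(Y)$ is finite in each degree.
\end{remark}

\begin{prop}\label{p:fiber}
Let $Y$ be the telescope of a bounded sequence. Then $Y\to\pc{Y}$ is a $p$-completion, and its homotopy fiber is a connected loop space whose homotopy groups are rational vector spaces. For $k\ge2$, the group $\pi_k(\pc Y)$ is a $\Z_{(p)}$-module.
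\end{prop}

\begin{proof}
By Proposition \ref{p:facts}(a) and Lemma \ref{l:sylow}, the group $\pi=\pi_1Y$ has a divisible abelian normal subgroup $\pi^\circ$ of finite $p$-power index. Let $Y^\circ$ be the corresponding cover of $Y$.

We first check that $Y^\circ$ is nilpotent. The universal cover $\tilde Y$ is the telescope of the universal covers of the terms, and these form a bounded sequence. By Remark \ref{r:sylow}, $H^*(\tilde Y)$ is finite in each degree. So for $k>0$ the $p$-torsion group $H_k(\tilde Y;\Z)$ has finitely many elements of order $p$, and it is a union of finite characteristic subgroups. Since $\pi^\circ$ has no non-trivial finite quotients, it acts trivially on $H_*(\tilde Y;\Z)$. Hence $Y^\circ$ is nilpotent \cite[Section II.2]{HMR}.

Put $Z^\circ=\pc{(Y^\circ)}$. This space is simply connected because $\pi^\circ$ is divisible, and its homotopy groups are $\Z_{(p)}$-modules \cite[VI.5.1]{BK}. The homotopy groups of $Y^\circ$ are $p$-torsion, so the arithmetic square \cite{DDK} reduces to a fibration
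\[
Y^\circ\longrightarrow Z^\circ\longrightarrow (Z^\circ)_\Q.
\]
By Recollection \ref{r:completion} there is also a fibration $Z^\circ\to\pc{Y}\to B(\pi/\pi^\circ)$. The homotopy fiber of $Y\to\pc Y$ is therefore $\Omega(Z^\circ)_\Q$. This space is mod $p$ acyclic, so $Y\to\pc Y$ is a mod $p$ equivalence, and $\pc Y$ is $p$-complete by \cite[I.5.2]{BK}.
\end{proof}

Next we treat the group of order $p$. The functor $T$ does not commute with inverse limits in general, and the retractions of Proposition \ref{p:facts}(c) need not be compatible along the sequence. A compactness argument gets around both difficulties; compare the limit of transfers used in \cite{BCHV}.

\begin{prop}\label{p:cyclic}
Theorem \ref{t:pgroups} holds for $P=\Z/p$.
\end{prop}

\begin{proof}
With the notation of Remark \ref{r:sylow}, put $A_m=H^*(X_m)\subset M_m=H^*(BS_m)$, and let $A=H^*(Y)\subset M$ be the inverse limits. By Lemma \ref{l:sylow}, the map $TM\to\lim TM_m$ is an isomorphism, and $TM$ embeds in some $TM_m$. So $TM$, and with it $TA$, is finite in each degree.

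We claim that $TA\to\lim TA_m$ is an isomorphism. It is injective because $T$ is exact. Let $(x_m)\in\lim TA_m$ be homogeneous, and let $y\in TM$ be the corresponding element. Since $T$ commutes with colimits, $y\in TN$ for some finitely generated submodule $N\subset M$. The sets
\[
\Sigma_m=\{h\in\Hom_\U(N,A_m)\mid (Th)(y)=x_m\}
\]
form an inverse system. Each is finite, since $N$ is finitely generated and $A_m$ is finite in each degree. Each is non-empty, since it contains the composite of $N\to M_m$ with a retraction $M_m\to A_m$. Their limit is therefore non-empty. An element of it is a morphism $h\colon N\to A$, and $(Th)(y)\in TA$ maps to $(x_m)$. This proves the claim.

Let $Y'=\Tel\map(B\Z/p,X_m)$. By the claim and Proposition \ref{p:facts}(d), the evaluation map $B\Z/p\times Y'\to Y$ induces an isomorphism $TH^*(Y)\to H^*(Y')$. All the modules involved are finite in each degree. Under these conditions, \cite[Th\'eor\`eme 3.3.2]{La} states that $\pc{(Y')}\to\map(B\Z/p,\pc Y)$ is an equivalence. Finally, each component of $Y'$ is the telescope of a bounded sequence by Proposition \ref{p:facts}(b), so $Y'\to\pc{(Y')}$ is a $p$-completion by Proposition \ref{p:fiber}.
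\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pgroups}]
We use induction on $|P|$ in the manner of \cite{DZ}, the case $P=1$ being the hypothesis. Let $Q\lhd P$ be such that $C=P/Q$ has order $p$. The group $C$ acts on $EP/Q\simeq BQ$. For a space $X$, consider the Borel construction
\[
W(X)=\map(EP/Q,X)_{hC}\longrightarrow BC.
\]
Its space of sections is naturally equivalent to $\map(BP,X)$.

By induction, $\Tel\map(EP/Q,X_m)\to\map(EP/Q,Z)$ is a $p$-completion. Each component of $W(X)$ is either equivalent to a component of $\map(EP/Q,X)$, or fibers over $BC$ with such a component as fiber. Hence $W(Z)$ is $p$-complete, and $\Tel W(X_m)\to W(Z)$ is a $p$-completion. Moreover, if all $X_m$ have rank at most $r$, then $W(X_m)$ has finitely many components, each of rank at most $r+1$, by Proposition \ref{p:facts}(b) and Lemma \ref{l:extension}. Applying Proposition \ref{p:cyclic} to each component of $W(Z)$, we see that
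\begin{equation}\label{eq:W}
\Tel\map(BC,W(X_m))\longrightarrow\map(BC,W(Z))
\end{equation}
is a $p$-completion.

The identity component of $\map(BC,BC)$ is equivalent to the topological group $BC$, acting on itself by translations. Precomposing sections with translations therefore identifies the part of $\map(BC,W(X))$ over this component with $BC\times\map(BP,X)$, naturally in $X$. So the map in the statement is a retract of a union of components of \eqref{eq:W}, and it is a $p$-completion.
\end{proof}

\section{Rational obstructions to lifting}\label{s:rational}

We now pass from $p$-groups to arbitrary fusion systems as sources. For a saturated fusion system $\E$, we take the diagram $\tilde B$ of Proposition \ref{p:facts}(e) to be cofibrant. A map $g\colon B\E\to Z$ then restricts to a strictly compatible family of maps $g_P\colon\tilde BP\to Z$.

\begin{theorem}\label{t:rational}
Let $\{X_m\}$ be a bounded approximation of $Z$. Let $\E$ be a saturated fusion system and let $g\colon B\E\to Z$ be a map. For $j\ge2$, consider the functor
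\[
\Pi_j(P)=\pi_j(\map(\tilde BP,Z),g_P)\otimes\Q
\]
on $\Or(\E^c)$. If $\hlim{j}\Pi_j=0$ for all $j\ge2$, then $g$ lifts.
\end{theorem}

\begin{proof}
Let $F_m(P)$ be the homotopy fiber of $\map(\tilde BP,X_m)\to\map(\tilde BP,Z)$ over $g_P$. Since $X_m$ and $Z$ are $p$-complete, $\holim F_m$ is the homotopy fiber of $\map(B\E,X_m)\to\map(B\E,Z)$ over $g$. We must show that it is non-empty for some $m$.

Put $F_\infty=\Tel F_m$. There is a fibration
\[
F_\infty(P)\longrightarrow\Tel\map(\tilde BP,X_m)\longrightarrow\map(\tilde BP,Z).
\]
The second map is a $p$-completion by Theorem \ref{t:pgroups}, and each component of the total space is the telescope of a bounded sequence. By Proposition \ref{p:fiber}, $F_\infty(P)$ is connected and simple, and its homotopy groups are rational vector spaces. The total space has torsion homotopy groups, so the connecting maps induce natural isomorphisms $\Pi_{k+1}\cong\pi_kF_\infty$ for $k\ge1$. The obstructions of Recollection \ref{r:obstruction} to finding a point of $\holim F_\infty$ thus lie in the groups $\hlim{k+1}\Pi_{k+1}=0$. Hence $\holim F_\infty$ is non-empty.

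The diagrams $F_m$ are $p$-local, by their long exact homotopy sequences and Propositions \ref{p:facts} and \ref{p:fiber}. So Lemma \ref{l:holim}(c) shows that some $\holim F_m$ is non-empty.
\end{proof}

\begin{coro}\label{c:positive}
Fix a bounded approximation of $Z$, and let $(S,\E)$ be a saturated fusion system. Every map $B\E\to Z$ lifts in each of the following cases.
\begin{enumerate}[(a)]
\item Every morphism of $\E$ extends to an automorphism of $S$ in $\E$. This includes $p$-groups and finite groups with abelian Sylow $p$-subgroups.
\item $|S|\le p^3$.
\end{enumerate}
\end{coro}

\begin{proof}
In case (a), $\lim M=M(S)^{\Out_\E(S)}$ for every functor $M$ on $\Or(\E^c)$. This is exact on functors to rational vector spaces, so their higher limits vanish. In case (b), every proper centric subgroup has index $p$ in $S$, so $\Or(\E^c)$ has no two composable non-isomorphisms. All its endomorphisms are automorphisms, and the rational group algebras of its automorphism groups are semisimple. Hence $\hlim{j}$ vanishes on functors to rational vector spaces for $j\ge2$.
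\end{proof}

\section{Uncountably many maps to a unitary group}\label{s:main}

In this section we prove the main theorem by computing one higher limit explicitly. Recall that $n_p=(p-1)^2(p^2-1)^2$.

\begin{theorem}\label{t:main}
Let $G=GL_3(\Fp)\times GL_3(\Fp)$, let $n\ge n_p$, and let $Z=\pc{BU(n)}$. There is a representation $\sigma\colon G\to U(n)$ for which the set $\Phi\subset[\pc{BG},Z]$ of classes that agree with $B\sigma$ on a Sylow $p$-subgroup has the following properties.
\begin{enumerate}[(a)]
\item $\Phi$ is in bijection with $\Z_p$.
\item For every finite approximation of $Z$, all but countably many elements of $\Phi$ fail to lift.
\item With at most one exception, the elements of $\Phi$ do not lift to any bounded approximation of $Z$.
\end{enumerate}
\end{theorem}

Before the proof we record two consequences.

\begin{coro}\label{c:classical}
Let $G$ and $n$ be as in Theorem \ref{t:main}.
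\begin{enumerate}[(a)]
\item Let $K$ be one of $U(n)$, $SU(n)$, $Sp(n)$, $SO(2n)$, $SO(2n+1)$. For every finite approximation of $\pc{BK}$, there are uncountably many homotopy classes of maps $\pc{B(G\times\Z/p^2)}\to\pc{BK}$ that do not lift.
\item There are uncountably many isomorphism classes of complex vector bundles of rank $n$ over $BG$.
\end{enumerate}
\end{coro}

\begin{proof}
(a) By Corollary \ref{c:finite}, only countably many classes lift. So it suffices to show that $[BG\times B\Z/p^2,\pc{BK}]$ is uncountable. This set has $[BG,\pc{BK}]$ as a retract, which settles the case of $U(n)$. The abelianization of $G$ has order prime to $p$, so $H^2(BG;\Z_p)=0$ and every map $BG\to\pc{BU(n)}$ factors through $\pc{BSU(n)}$. This settles the case of $SU(n)$. In the other three groups, the subgroup $U(n)$ is the centralizer of its scalar subgroup of order $p^2$. By \cite{DZ} and \cite[Theorem 3.2]{JMO92}, $\pc{BU(n)}$ is then a component of $\map(B\Z/p^2,\pc{BK})$, and we conclude by adjunction.

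(b) Since $BG$ is rationally acyclic, the arithmetic square for $BU(n)$ shows that $[BG,BU(n)]\to[BG,\pc{BU(n)}]$ is onto.
\end{proof}

We first study one factor $H=GL_3(\Fp)$. Let $H_0$ be the group of upper triangular matrices, and let $H_1$ and $H_2$ be the two maximal parabolic subgroups that contain it. Let $S$, $V_1$ and $V_2$ be the unipotent radicals of $H_0$, $H_1$ and $H_2$. Then $S$ is a Sylow $p$-subgroup of $H$, its center is $V_0=V_1\cap V_2$, and $V_1$ and $V_2$ are non-conjugate subgroups isomorphic to $(\Z/p)^2$. Let $\Or$ be the full subcategory of the orbit category of $H$ on $H/S$, $H/V_1$ and $H/V_2$. The automorphism groups of these objects are $H_0/S$, $H_1/V_1$ and $H_2/V_2$. We write $M(P)$ for the value of a functor $M$ at $H/P$.

\begin{recollection}\label{r:building}
The map $\hocolim_{H/P\in\Or}EH/P\to BH$ is a mod $p$ equivalence. Indeed, by \cite{Dw} its source is equivalent to the Borel construction on the poset of conjugates of $S$, $V_1$ and $V_2$. This poset is the Tits building of $H$, a connected graph whose first mod $p$ homology is the Steinberg module. That module is projective, simple and non-trivial, so the homology of $H$ with coefficients in it vanishes.
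\end{recollection}

\begin{lemma}\label{l:resolution}
The constant functor $\Z_{(p)}$ on $\Or$ has a resolution $0\to C_1\to C_0\to\Z_{(p)}\to0$ by finitely generated projective contravariant functors. For a functor $M$ to $\Z_{(p)}$-modules, the complex $\Hom(C_*,M)$ is
\begin{equation}\label{eq:complex}
M(S)^{H_0}\longrightarrow M(V_1)^{H_0}/M(V_1)^{H_1}\ \oplus\ M(V_2)^{H_0}/M(V_2)^{H_2},
\end{equation}
with differential induced by the inclusions $V_i\le S$.
\end{lemma}

\begin{proof}
Let $C_0(P)=\Z_{(p)}[(H/H_0)^P]$, and let $C_1$ be the kernel of the augmentation. Every $p$-subgroup of $H_0$ lies in $S$. So $C_0$ is obtained from the free functor on $H/S$ by taking coinvariants under $H_0/S$, a group of order prime to $p$. Hence $C_0$ is projective and $\Hom(C_0,M)=M(S)^{H_0}$.

The set $(H/H_0)^S$ is a point and $(H/H_0)^{V_i}=H_i/H_0$ has $p+1$ elements. So $C_1(S)=0$, and $C_1(V_i)$ is a complement of the constants in $\Z_{(p)}[H_i/H_0]$. The Sylow $p$-subgroup $S/V_i$ of $H_i/V_i$ has one fixed point and one free orbit on $H_i/H_0$. Thus $C_1(V_i)$ is free over $S/V_i$, and so it is projective over $H_i/V_i$. The free functor on $H/V_i$ is concentrated at $H/V_i$, so $C_1$ is projective. Finally, $\Hom_{H_i}(C_1(V_i),M(V_i))=M(V_i)^{H_0}/M(V_i)^{H_i}$.
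\end{proof}

The group $H$ has a cuspidal complex representation $\rho$ of dimension $(p-1)(p^2-1)$ \cite{Gr}. All that we use about $\rho$ is its dimension and the defining property that neither $V_1$ nor $V_2$ fixes a non-zero vector. For $H/P\in\Or$, let $R(P)$ be the free $\Z_p$-module on the irreducible characters of $P$ that occur in $\rho|_P$. Restriction and conjugation make $R$ a contravariant functor on $\Or$.

Let $\tau$ be the automorphism of $H$ given by the inverse transpose followed by conjugation by the antidiagonal permutation matrix. It preserves $H_0$ and $S$ and exchanges $V_1$ and $V_2$.

\begin{prop}\label{p:lim1}
We have $\hlim{1}_{\Or}R\cong\Z_p$. Moreover, $(\rho\circ\tau)|_S\cong\rho|_S$, and $\tau$ acts on $\hlim{1}_{\Or}R$ as multiplication by $-1$.
\end{prop}

\begin{proof}
The group $H_i$ is transitive on the non-trivial characters of $V_i$, so these are exactly the constituents of $\rho|_{V_i}$. They form two orbits under $H_0$. Let $a_i$ be the sum of those that are trivial on $V_0$, and let $b_i$ be the sum of the others. Then $R(V_i)^{H_0}$ has basis $a_i,b_i$, and $R(V_i)^{H_i}$ has basis $a_i+b_i$. The quotient is free on the class $\bar a_i$, and $\bar b_i=-\bar a_i$.

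The irreducible characters of $S$ are the linear characters of $S/V_0=V_1/V_0\times V_2/V_0$, together with one character $\theta_\zeta$ of degree $p$ for each non-trivial character $\zeta$ of $V_0$. The restriction of $\theta_\zeta$ to $V_i$ is the sum of the $p$ extensions of $\zeta$. A linear constituent of $\rho|_S$ must be non-trivial on both $V_1$ and $V_2$. The $(p-1)^2$ linear characters with this property form one $H_0$-orbit, whose sum we call $u$. The $\theta_\zeta$ form another orbit, whose sum we call $v$. We have
\[
u|_{V_i}=(p-1)a_i,\qquad v|_{V_i}=b_i .
\]
Both orbits occur in $\rho|_S$, because all non-trivial characters of $V_1$ occur in $\rho$. So $R(S)^{H_0}$ has basis $u,v$, and the differential in \eqref{eq:complex} is
\[
u\longmapsto(p-1)(\bar a_1+\bar a_2),\qquad v\longmapsto-(\bar a_1+\bar a_2).
\]
Its cokernel is $(\Z_p\bar a_1\oplus\Z_p\bar a_2)/(\bar a_1+\bar a_2)\cong\Z_p$.

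The character of $\rho|_S$ is a combination of $u$ and $v$, and $\tau$ fixes both. The automorphism $\tau$ also acts on the resolution $C_*$, and its action on \eqref{eq:complex} exchanges $\bar a_1$ and $\bar a_2$. On the cokernel this is multiplication by $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\sigma$ be the sum of the external tensor product $\rho\boxtimes\rho$ and the trivial representation of dimension $n-n_p$. Define a diagram on $\Or\times\Or$ by
\[
D(P,P')=\map(EH/P\times EH/P',Z)_{B\sigma},
\]
where the subscript denotes the component of the restriction of $B\sigma$. By Recollection \ref{r:building}, the homotopy colimit of the spaces $EH/P\times EH/P'$ is mod $p$ equivalent to $BG$. Every $P\times P'$ is contained in the Sylow subgroup $S\times S$, so $\Phi=\pi_0\holim D$.

(a) By \cite{DZ} and \cite[Theorem 3.2]{JMO92}, $D(P,P')$ is the $p$-completed classifying space of the centralizer of $\sigma(P\times P')$ in $U(n)$. This centralizer is a product of unitary groups, one for each irreducible constituent of $\sigma|_{P\times P'}$. So $D$ is a $p$-local diagram of simply connected spaces, and $\pi_2D(P,P')$ is the free $\Z_p$-module on these constituents. The basis element attached to a constituent is the loop of scalars on one copy of it. It follows that the morphisms of $\Or\times\Or$ act by restriction and conjugation of characters, as in \cite{JO}. The trivial character does not occur in $\rho\boxtimes\rho$ on any $P\times P'$. Hence $\pi_2D$ is $R\boxtimes R$ if $n=n_p$, and it is the direct sum of $R\boxtimes R$ and the constant functor $\Z_p=\Z_p\boxtimes\Z_p$ otherwise. Here the external products of functors are taken over $\Z_p$.

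The external square of the resolution in Lemma \ref{l:resolution} is a projective resolution of length two of the constant functor. So $\Or\times\Or$ has dimension at most $2$. Since the $C_i$ are finitely generated and projective, the higher limits of $M\boxtimes M$ are computed by the tensor square of \eqref{eq:complex}, for any functor $M$ to $\Z_p$-modules. In the top degree this gives
\[
\hlim{2}_{\Or\times\Or}(M\boxtimes M)\cong\hlim{1}_{\Or}M\otimes_{\Z_p}\hlim{1}_{\Or}M.
\]
This group vanishes when $M$ is constant, by \eqref{eq:complex}. Proposition \ref{p:lim1} therefore gives $\hlim{2}\pi_2D\cong\Z_p$. By Lemma \ref{l:holim}(a) and Recollection \ref{r:obstruction}, the difference class $\delta(B\sigma,-)\colon\Phi\to\Z_p$ is a bijection.

(b) If $\{X_m\}$ is a finite approximation, then each set $[\pc{BG},X_m]$ is finite by Corollary \ref{c:finite}. So only countably many classes lift.

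(c) Suppose first that $f,f'\in\Phi$ lift to the same bounded approximation $\{X_m\}$. By Theorem \ref{t:pgroups}, exactly one component $D'(P,P')$ of $\Tel\map(EH/P\times EH/P',X_m)$ maps to $D(P,P')$. So $f$ and $f'$ both come from $\holim D'$. The values of $D'$ are rationally acyclic by Proposition \ref{p:facts}(a),(b). Hence the map from $D'$ to the rationalization $D_\Q$ factors through a diagram of contractible spaces, namely the Bousfield--Kan $\Q$-completion of $D'$. It follows that $\delta(f,f')$ maps to zero in $\hlim{2}(\pi_2D\otimes\Q)\cong\Q_p$. Thus $\delta(f,f')=0$ and $f=f'$.

By Proposition \ref{p:lim1}, precomposition with $B(\tau\times1)$ permutes $\Phi$ and multiplies difference classes by $-1$. It also preserves the property of lifting to a given approximation. By the previous paragraph, any element of $\Phi$ that lifts to some bounded approximation is fixed by this permutation. If $f$ and $f'$ are both fixed, then $\delta(f,f')=-\delta(f,f')$ in $\Z_p$, and so $f=f'$.
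\end{proof}

\begin{remark}
We make no claim that the bound $n_p$ is optimal. In particular, we do not determine the $p$-compact groups of small rank for which every map lifts to every bounded approximation.
\end{remark}

\section{Finite approximations of unbounded rank}\label{s:unbounded}

In this last section we show that Theorem \ref{t:pgroups} and Corollary \ref{c:positive} fail without a bound on the ranks. We build an extension with acyclic kernel by repeatedly embedding a group into a larger one in which its homology dies, as in the work of Kan and Thurston \cite{KT}. The point here is to do this with locally finite groups, and without creating lifts of small order.

\begin{prop}\label{p:extension}
Let $L$ be a countable locally finite group and let $e\ge1$. There is an extension $1\to N\to\Gamma\to L\to1$ in which $\Gamma$ is countable and locally finite, $N$ is mod $p$ acyclic, and every $\gamma\in\Gamma$ with $\gamma^{p^e}=1$ lies in $N$.
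\end{prop}

\begin{proof}
Call an epimorphism $\Gamma\to L$ \emph{admissible} if $\Gamma$ is countable and locally finite and the kernel contains every $\gamma$ with $\gamma^{p^e}=1$. We construct a chain $\Gamma_0\le\Gamma_1\le\cdots$ of admissible epimorphisms, with kernels $N_j$.

Write $L=F/J$ with $F$ countable and free, and put $\Gamma_0=F/[J,J]J^{p^e}$. This group is locally finite, being an extension of locally finite groups. Let $C\le L$ have order $p$. Its preimage $F_C$ in $F$ is free, so $F_C\to C$ factors through an epimorphism $\Z/p^{e+1}\to C$. The resulting homomorphism $F_C\to\Z/p^{e+1}$ kills $[J,J]J^{p^e}$. So every element of $\Gamma_0$ over a generator of $C$ has order divisible by $p^{e+1}$. If some $\gamma$ with $\gamma^{p^e}=1$ had non-trivial image in $L$, then a power of $\gamma$ would contradict this. Hence $\Gamma_0\to L$ is admissible.

Given $\Gamma_j$, put $q=p^{j+1}$ and
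\[
\Gamma_{j+1}=(\Gamma_j\times_L\dots\times_L\Gamma_j)\rtimes\Z/p^eq,
\]
where there are $q$ factors and the generator permutes them cyclically. We map $\Gamma_{j+1}$ to $L$ by taking the common image of the coordinates, and we embed $\Gamma_j$ diagonally. The kernel is $N_{j+1}=(N_j)^q\rtimes\Z/p^eq$. Suppose that $(\gamma_1,\dots,\gamma_q;c)$ has order dividing $p^e$. Then $c$ is a multiple of $q$, so it acts trivially, and $\gamma_i^{p^e}=1$ for all $i$. Hence $\gamma_i\in N_j$, and $\Gamma_{j+1}\to L$ is admissible.

We claim that $H_k(N_j;\Fp)\to H_k(N_{j+1};\Fp)$ is zero for $0<k<q$. Let $M=H_k((N_j)^q;\Fp)$, with the action of $\Z/q=\langle s\rangle$. The map in question factors through the natural map from the invariants of $M$ to its coinvariants. The K\"unneth summands of $M$ are indexed by the $q$-tuples of non-negative integers with sum $k$, and $s$ fixes none of these tuples. So $M$ is induced from a module $M'$ over the subgroup of index $p$. Every invariant element then has the form $x+sx+\dots+s^{p-1}x$ with $x\in M'$, and its class in the coinvariants is $p[x]=0$. This proves the claim, and $\Gamma=\bigcup_j\Gamma_j$ has the required properties.
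\end{proof}

\begin{recollection}\label{r:kernel}
Let $(S,\E)$ be a saturated fusion system, and let $Z$ be a connected $p$-complete space for which $\map_*(\Sigma B\Z/p,Z)$ is contractible. Following Notbohm \cite{No}, the \emph{kernel} of a map $g\colon B\E\to Z$ is the set of $x\in S$ for which $g|_{B\langle x\rangle}$ is null-homotopic. Carri\'on Santiago, Castellana and Gavira-Romero \cite[Theorems 3.3 and 3.8]{CCG} show that the kernel is a strongly $\E$-closed subgroup, and that it equals $S$ only if $g$ is null-homotopic.
\end{recollection}

\begin{theorem}\label{t:unbounded}
Let $Z$ be as in Recollection \ref{r:kernel}, and suppose that there is a $p$-completion $BL\to Z$ with $L$ countable and locally finite. For every $e\ge1$ there is a chain $G_0\le G_1\le\cdots$ of finite groups such that $\{\pc{(BG_m)}\}$ is a finite approximation of $Z$ with the following property. Let $(S,\E)$ be a saturated fusion system in which no proper strongly closed subgroup contains all elements of order dividing $p^e$. Then every map $B\E\to Z$ that lifts is null-homotopic.
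\end{theorem}

\begin{proof}
Take $\Gamma\to L$ from Proposition \ref{p:extension}, and write $\Gamma$ as the union of a chain of finite subgroups $G_m$. Since $N$ is mod $p$ acyclic, $\Tel BG_m\simeq B\Gamma\to BL\to Z$ is a mod $p$ equivalence. It extends over the mod $p$ equivalence $\Tel BG_m\to\Tel\pc{(BG_m)}$, so we obtain a finite approximation of $Z$.

Suppose that $g\colon B\E\to Z$ factors through $h\colon B\E\to\pc{(BG_m)}$, and let $x\in S$ satisfy $x^{p^e}=1$. By Proposition \ref{p:facts}(b), the restriction $h|_{B\langle x\rangle}$ is induced by a homomorphism $\langle x\rangle\to G_m$. Its image lies in $N$, so the composite to $L$ is trivial, and $x$ lies in the kernel of $g$. By Recollection \ref{r:kernel}, the kernel is all of $S$ and $g$ is null-homotopic.
\end{proof}

\begin{coro}\label{c:unbounded}
Let $K$ be a compact connected Lie group and let $G$ be a finite group. There is a finite approximation of $\pc{BK}$, given by an ascending chain of finite groups, to which no essential map $\pc{BG}\to\pc{BK}$ lifts.
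\end{coro}

\begin{proof}
The space $Z=\pc{BK}$ satisfies the condition of Recollection \ref{r:kernel} by Miller's theorem \cite{Mi}. Let $\ell\ne p$ be a prime, and let $L$ be the group of $\overline{\mathbb F}_\ell$-points of the split reductive group corresponding to $K$. By \cite{FM} there is a $p$-completion $BL\to Z$. Apply Theorem \ref{t:unbounded} with $p^e$ at least the exponent of a Sylow $p$-subgroup of $G$.
\end{proof}

\begin{example}
If $K\ne1$, then any subgroup of order $p$ gives an essential map $B\Z/p\to\pc{BK}$. So every non-trivial compact connected Lie group, including the circle, has a finite approximation for which Broto's question has a negative answer already for $G=\Z/p$.
\end{example}

\end{document}
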